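# A short proof of the bispectral duality of the Hallnäs–Ruijsenaars wave functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the wave functions of the hyperbolic Ruijsenaars system are self-dual and diagonalize the Baxter operator, for any number of particles and for complex periods and coupling. The theorems are due to Belousov, Derkachov, Kharchev and Khoroshkin. Our proof uses neither the commutativity of Baxter operators nor any other hypergeometric integral identity. Cauchy's determinant gives a first-order difference equation in one variable, and Liouville's theorem solves it.

## 1. Results

### Notation

For $p=(\omega_1,\omega_2,g)$ put
$$g^*=\omega_1+\omega_2-g,\qquad \hat g=\frac{g}{\omega_1\omega_2},\qquad \hat g^*=\frac{g^*}{\omega_1\omega_2}.$$
Call $p$ *admissible* if $\omega_1,\omega_2,g,g^*,\hat g$ have positive real parts. The dual parameters are $\hat p=(1/\omega_2,1/\omega_1,\hat g^*)$. The map $p\mapsto\hat p$ is an involution that exchanges $g\leftrightarrow\hat g^*$ and $g^*\leftrightarrow\hat g$. A hat on a function or operator means that $p$ is replaced by $\hat p$.

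Let $S(z)=S_2(z|\omega_1,\omega_2)$ be the double sine function, and set
$$K(v)=\frac1{S(g^*/2+iv)\,S(g^*/2-iv)},\qquad \mu(v)=\frac{S(iv)}{S(iv+g)},\qquad d_m=\frac{[\sqrt{\omega_1\omega_2}\,S(g)]^{-m}}{m!}.$$
For a tuple $x$, let $\underline x$ be the sum of its entries and $x'$ the tuple without its last entry. For a scalar $c$, the tuple $x+c$ has entries $x_j+c$. For $x\in\mathbb C^n$ and $y\in\mathbb C^m$ put
$$K(x,y)=\prod_{j,k}K(x_j-y_k),\qquad W(y)=\prod_{j\ne k}\mu(y_j-y_k),$$
$$\mathcal K_u(x,y)=d_m\,e^{2\pi iu(\underline x-\underline y)}K(x,y)W(y).$$
The wave function is $\Psi_\lambda(x)=e^{2\pi i\lambda x}$ for $n=1$. For $n\ge2$ and $x,\lambda\in\mathbb C^n$ it is
$$\Psi_\lambda(x)=\int_{\mathbb R^{n-1}}\mathcal K_{\lambda_n}(x,y)\,\Psi_{\lambda'}(y)\,dy. \tag{1}$$
It is visibly symmetric in $x$. The Baxter operator is
$$(Q(u)f)(x)=\int_{\mathbb R^n}\mathcal K_u(x,y)f(y)\,dy .$$

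**Theorem A (duality).** *If $p$ and $\hat p$ are admissible, then*
$$\Psi_\lambda(x)=\hat\Psi_x(\lambda)$$
*for $|\operatorname{Im}x_j|<\frac12\operatorname{Re}g^*$ and $|\operatorname{Im}\lambda_j|<\frac12\operatorname{Re}\hat g$. Both integrals converge absolutely and are holomorphic there, so their analytic continuations also agree.*

**Theorem B (Baxter eigenvalue).** *If $p$ is admissible, then*
$$(Q(u)\Psi_\lambda)(x)=\prod_{j=1}^n\hat K(u-\lambda_j)\,\Psi_\lambda(x)$$
*for $|\operatorname{Im}x_j|<\frac12\operatorname{Re}g^*$ and $|\operatorname{Im}(u-\lambda_j)|<\frac12\operatorname{Re}\hat g$. The integrals converge absolutely.*

These are Theorems 5 and 4 of [2], with the same hypotheses on $p$. The ranges of spectral variables given here are wider than in [2], where they shrink like $1/(n-1)!$.

### Previous results

Hallnäs and Ruijsenaars constructed $\Psi$ and conjectured Theorem A in [8]. They proved it for $n=2,3$ and positive periods in [9]. The only complete proof for general $n$ that I know is that of Belousov, Derkachov, Kharchev and Khoroshkin [2]. It has five parts.

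1. The commutativity $Q(u)Q(v)=Q(v)Q(u)$. This is the main theorem of [1], proved by summing infinite series of residues, cancelling multiple poles and establishing a multivariable hypergeometric identity.
2. A limit of this relation, which exchanges $Q$ with the integral operator in (1).
3. Convergence estimates for three families of iterated integrals. Together with parts 1 and 2, they give Theorem B.
4. A bound on $\Psi_\lambda(x)$ jointly in $x$ and $\lambda$, taken from the asymptotic analysis in [10].
5. An application of Fubini's theorem to $Q\hat Q\Psi$, as in [6] for the Toda chain.

Rains and Rosengren [13] later gave two proofs of the elliptic analogue of part 1. One uses elliptic Macdonald polynomials, and the other uses Rains' integral transformation. The later paper [5] quotes the duality from [2], and [4] follows the scheme of [2] for the nonrelativistic system.

### What is new

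We keep part 5 and replace the rest.

- Parts 1 and 2 are not needed. We show directly that the scalar function $u\mapsto(Q(u)\Psi_\lambda)(x)$ satisfies a first-order Baxter equation. The algebra consists of pulling factors out of the rows and columns of one determinant. The leading residue and Liouville's theorem then give Theorem B.
- Part 3 reduces to the inequality $k^2\ge|k|$ for integers $k$.
- Part 4 is replaced by a translation of the contour that crosses no pole.

The only external inputs are Cauchy's determinant and the classical one-variable facts in §2. Even the Fourier transform of $K$ is not assumed: it is the case $n=1$ of Theorem B. We neither use nor reprove the operator identities of parts 1 and 2.

Several ingredients are borrowed, although we prove what we need of them. The kernel identities and the Macdonald eigenvalue equation in §4 are from [15, 8], and the determinant method is that of Kajihara and Noumi [11]. Deriving a Baxter equation from an integral kernel goes back to Pasquier and Gaudin [12]. For Macdonald polynomials, a first-order Baxter equation is deduced in [7] from the known eigenvalues; we argue in the opposite direction. Simultaneous contour shifts appear in [8, 10], and residues of Baxter kernels are computed in [3, 13].

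## 2. The double sine function

The following facts are classical; see [14] and [1, Appendix A]. For $0<\operatorname{Re}z<\operatorname{Re}(\omega_1+\omega_2)$, with $\zeta=2z-\omega_1-\omega_2$, small $\varepsilon>0$ and either sign,
$$\log S(z)=\pm\frac{\pi i}{8\omega_1\omega_2}\Big(\zeta^2-\frac{\omega_1^2+\omega_2^2}{3}\Big)+\frac14\int_{\mathbb R\pm i\varepsilon}\frac{e^{\zeta t}\,dt}{t\sinh\omega_1t\,\sinh\omega_2t}.$$
The function $S$ is meromorphic in $z$ and the periods, is symmetric in the periods, and satisfies
$$\frac{S(z)}{S(z+\omega_1)}=2\sin\frac{\pi z}{\omega_2},\qquad S(z)S(\omega_1+\omega_2-z)=1,\qquad S'(0)=\frac{2\pi}{\sqrt{\omega_1\omega_2}}. \tag{2}$$
Its zeros are $-k\omega_1-l\omega_2$ with $k,l\ge0$. Its poles are $k\omega_1+l\omega_2$ with $k,l\ge1$.

Hence $K$ is even, holomorphic and zero-free for $|\operatorname{Im}v|<\frac12\operatorname{Re}g^*$. The function $\mu$ is holomorphic for $-\operatorname{Re}(\omega_1+\omega_2)<\operatorname{Im}v<\operatorname{Re}g$. Moreover,
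$$\mu(0)=0,\qquad K(v+ig^*/2)=1/\mu(v). \tag{3}$$

The integral above tends to zero as $\operatorname{Im}z\to\pm\infty$, and (2) extends the resulting asymptotics to every vertical strip. Put $a=\pi\operatorname{Re}\hat g$. Then in every horizontal strip, away from poles and locally uniformly in $p$,
$$|K(v)|\le Ce^{-a|\operatorname{Re}v|},\qquad |\mu(v)|\le Ce^{a|\operatorname{Re}v|},\qquad K(v)\sim e^{-\pi\hat gv}\quad(\operatorname{Re}v\to+\infty). \tag{4}$$

## 3. Estimates

In this section $p$ is any admissible triple. Write
$$\|x\|=\sum_j|\operatorname{Re}x_j|,\qquad V(x)=\sum_{j<k}|\operatorname{Re}(x_j-x_k)|.$$
For an $m$-tuple $y$ we have $V(y)\le(m-1)\|y\|$.

**Lemma 1.** *For $x\in\mathbb R^n$ and $y\in\mathbb R^{n-1}$, the quantity $E=\sum_{j,k}|x_j-y_k|-V(x)-V(y)$ satisfies*
$$E\ge0,\qquad E\ge\|y\|+|\underline x-\underline y|-\|x\|.$$

*Proof.* Let $N(t)=\#\{j:x_j\le t\}$, $L(t)=\#\{k:y_k\le t\}$ and $D=N-L$. Counting the pairs separated by $t$ gives
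$$E=\int\big[N(n-1-L)+L(n-N)-N(n-N)-L(n-1-L)\big]dt=\int D(D-1)\,dt\ge0 .$$
Put $\phi=D$ for $t<0$ and $\phi=1-D$ for $t>0$. Then
$$E=\int(\phi^2-\phi)\,dt,\qquad \|x\|-\|y\|=\int\phi\,dt,\qquad \underline x-\underline y=\int\operatorname{sgn}(t)\,\phi\,dt.$$
Since $\phi$ is integer-valued, $E+\|x\|-\|y\|=\int\phi^2\ge\int|\phi|\ge|\underline x-\underline y|$. ∎

**Lemma 2.** *For $|\operatorname{Im}x_j|<\frac12\operatorname{Re}g^*$ and $|\operatorname{Im}\lambda_j|<\frac12\operatorname{Re}\hat g$, the multiple integral (1) converges absolutely and is holomorphic in $(p,x,\lambda)$. If $2\pi\max_j|\operatorname{Im}\lambda_j|<\delta<a$, then*
$$|\Psi_\lambda(x)|\le Ce^{-aV(x)+\delta\|x\|},$$
*where $C$ is independent of $\operatorname{Re}x$ and locally uniform in $p$, $\lambda$ and $\operatorname{Im}x$.*

*Proof.* The case $n=1$ is clear. Choose $\delta'$ with $2\pi\max|\operatorname{Im}\lambda_j|<\delta'<\delta$, and form $E$ from $\operatorname{Re}x$ and $y$. By (4) and induction, the modulus of the integrand in (1) is at most
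$$C\exp\big(-aV(x)-aE+\delta'\|y\|+\delta'|\operatorname{Re}\underline x-\underline y|\big)\le C\exp\big(-aV(x)+\delta\|x\|-(\delta-\delta')\|y\|\big). \tag{5}$$
Here we used $aE\ge\delta E$ and Lemma 1. Integration over $y$ gives the bound, and local uniformity gives holomorphy. The same induction applies to the integral of the absolute value of the full integrand. ∎

Induction in (1) also gives
$$\Psi_{\lambda+c}(x)=e^{2\pi ic\underline x}\Psi_\lambda(x),\qquad \Psi_\lambda(x+c)=e^{2\pi ic\underline\lambda}\Psi_\lambda(x),\qquad \Psi_{-\lambda}(-x)=\Psi_\lambda(x). \tag{6}$$
The first relation holds at the level of integrands for every complex $c$. The other two follow from the substitutions $y\mapsto y+c$, with $c$ real, and $y\mapsto-y$. By the identity theorem the second extends to complex $c$. It continues $\Psi$, with the bound of Lemma 2, to the region $|\operatorname{Im}(x_j-x_k)|<\operatorname{Re}g^*$.

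Let $x$ be a bounded $n$-tuple and $y$ an $m$-tuple with $m\le n$. Wherever (4) and Lemma 2 apply,
$$|K(x,y)W(y)\Psi_\lambda(y)|\le Ce^{-an\|y\|+aV(y)+\delta\|y\|}\le Ce^{-(a-\delta)\|y\|}. \tag{7}$$
This decay justifies all contour shifts below. Since $e^{-2\pi iu\underline y}\Psi_\lambda(y)=\Psi_{\lambda-u}(y)$, it also shows that $(Q(u)\Psi_\lambda)(x)$ converges absolutely and is holomorphic in $(p,u,x,\lambda)$ on the domain of Theorem B.

**Lemma 3.** *Let $0<\delta<a$ and $0\le\beta<\pi\operatorname{Re}g^*$. There is a constant $C$ such that for all $x,\lambda\in\mathbb R^n$,*
$$|\Psi_\lambda(x)|\le C\exp\Big(-aV(x)+\delta\|x\|-\beta\sum_{j<k}(\lambda_j-\lambda_k)\Big).$$

*Proof.* The case $n=1$ is clear. In (1), translate all the $y_k$ simultaneously by $i\beta/2\pi$. This leaves $W$ unchanged and meets no pole of $K$. By (6),
$$\Psi_\lambda(x)=e^{-\beta\sum_{j<n}(\lambda_j-\lambda_n)}\,d_{n-1}\int_{\mathbb R^{n-1}}e^{2\pi i\lambda_n(\underline x-\underline y)}K\Big(x,y+\frac{i\beta}{2\pi}\Big)W(y)\Psi_{\lambda'}(y)\,dy.$$
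Insert the inductive bound for $\Psi_{\lambda'}$ with some $0<\delta'<\delta$, and apply (5). ∎

## 4. The Baxter equation

Until the last step of §5, assume that
$$\omega_1,\omega_2,g\ \text{are real and positive},\qquad \omega_1<g^*/2<g. \tag{8}$$
This is an open subset of $\mathbb R^3$ containing $(1,5,3)$. On it, $\omega_1<g^*<\omega_2$.

Put $s(v)=\sinh(\pi v/\omega_2)$ and $\tau=e^{-\pi ig/\omega_2}$. For a set $I$ of indices let $e_I$ be its indicator vector, and put
$$A_I(x)=\prod_{j\in I,\ k\notin I}\frac{s(x_j-x_k-ig)}{s(x_j-x_k)}.$$
The generating function of the Macdonald operators and its reflection are
$$M(z)f(x)=\sum_I(-z)^{|I|}A_I(x)f(x-i\omega_1e_I),$$
$$M'(z)f(y)=\sum_I(-z)^{|I|}A_I(-y)f(y+i\omega_1e_I).$$

**Lemma 4.** *Let $x$ have $n$ entries and $y$ have $m$ entries.*

(a) *If $m=n-1$, then $M_x(z)K(x,y)=(1-z)M'_y(z)K(x,y)$.*

(b) *If $m=n$, then the following expression is the same for both signs:*
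$$\exp\Big(\pm\frac{\pi}{\omega_2}\big(\underline x-\underline y-ing^*/2\big)\Big)\,M'_y(\tau^{\pm1})K(x,y).$$

*Proof.* Put $w_{jk}=x_j-y_k-ig^*/2$. By (2), lowering the argument of $K(x_j-y_k)$ by $i\omega_1$ multiplies it by $r_{jk}=s(w_{jk})/s(w_{jk}-ig)$. Thus
$$\frac{M_x(z)K}{K}=\sum_I(-z)^{|I|}A_I(x)\prod_{j\in I}\prod_kr_{jk},\qquad \frac{M'_y(z)K}{K}=\sum_I(-z)^{|I|}A_I(-y)\prod_{k\in I}\prod_jr_{jk}. \tag{9}$$
Let $m=n$ and consider Cauchy's determinant
$$\Delta=\det\Big[\frac1{s(w_{jk})}\Big]=\frac{\prod_{j<k}s(x_j-x_k)\,s(y_k-y_j)}{\prod_{j,k}s(w_{jk})}.$$
The substitution $x\mapsto x-ige_I$ multiplies $\Delta$ by $A_I(x)\prod_{j\in I}\prod_kr_{jk}$. The substitution $y\mapsto y+ige_I$ multiplies it by $A_I(-y)\prod_{k\in I}\prod_jr_{jk}$. Multilinearity in the rows, and then in the columns, gives
$$\frac{M_x(z)K}{K}=\frac1\Delta\det\Big[\frac1{s(w_{jk})}-\frac z{s(w_{jk}-ig)}\Big]=\frac{M'_y(z)K}{K}. \tag{10}$$

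For (a), let $y_n\to-\infty$, so that $r_{jn}\to\tau^{-1}$. The factors of $A_I(-y)$ that contain $y_n$ have product tending to $\tau^{-|I|}$ if $n\notin I$, and to $\tau^{n-|I|}$ if $n\in I$. So in every term of both sums (9), the factors containing $y_n$ contribute $\tau^{-|I|}$ in total. Absorb this into $z$. In the second sum, the sets $I$ and $I\cup\{n\}$ then combine to give the factor $1-z$.

For (b), observe that
$$\frac1{s(w)}-\frac{\tau^{\pm1}}{s(w-ig)}=e^{\mp\pi w/\omega_2}\,\frac{s(-ig)}{s(w)\,s(w-ig)}.$$
Pull the exponentials out of the rows and columns in (10). The remaining determinant does not depend on the sign. ∎

**Lemma 5.** *Let $x\in\mathbb R^n$, $m\le n$, and $\lambda\in\mathbb C^m$ with $|\operatorname{Im}\lambda_j|<\hat g/2$. Then*
$$\int_{\mathbb R^m}[M'_y(z)K(x,y)]\,\Psi_\lambda(y)W(y)\,dy=\int_{\mathbb R^m}K(x,y)\,[M(z)\Psi_\lambda](y)W(y)\,dy .$$

*Proof.* By (2), $\mu(v)s(v-ig)/s(v)=\mu(v-i\omega_1)$. So $W_I=WA_I$ is obtained from $W$ by lowering the argument of $\mu(y_j-y_k)$ by $i\omega_1$ whenever $j\in I$ and $k\notin I$. It follows that
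$$W_I(y+i\omega_1e_I)=W_I(-y)=W(y)A_I(-y).$$
In the integral $\int K(x,y)\Psi_\lambda(y-i\omega_1e_I)W_I(y)\,dy$, move the contour to $\mathbb R^m+ite_I$, with $t$ going from $0$ to $\omega_1$. Every argument of $\mu$ has imaginary part in $[-\omega_1,0]$. The arguments of $K$ and $\Psi$ have imaginary parts of modulus at most $\omega_1<g^*/2$. So no pole is met, and (7) holds with $W_I$ in place of $W$. The integral becomes
$$\int A_I(-y)K(x,y+i\omega_1e_I)\Psi_\lambda(y)W(y)\,dy.$$
Multiply by $(-z)^{|I|}$ and sum over $I$. ∎

**Lemma 6.** *If all the differences $\lambda_j-\lambda_k$ are real, then*
$$M(z)\Psi_\lambda=\prod_{j=1}^n\big(1-ze^{2\pi\omega_1\lambda_j}\big)\Psi_\lambda. \tag{11}$$

*Proof.* The case $n=1$ is clear. By (6) and the operator identity $M(z)e^{2\pi ic\underline x}=e^{2\pi ic\underline x}M(ze^{2\pi\omega_1c})$, we may assume $\lambda_n=0$. Take $x$ real with distinct entries. Since $\omega_1<g^*/2$, we may apply $M_x(z)$ under the integral (1). Lemmas 4(a) and 5 give
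$$M(z)\Psi_\lambda(x)=(1-z)\,d_{n-1}\int K(x,y)\,[M(z)\Psi_{\lambda'}](y)W(y)\,dy,$$
and induction finishes the proof. ∎

Now fix $x,\lambda\in\mathbb R^n$ with the $x_j$ distinct, and set
$$F(u)=(Q(u)\Psi_\lambda)(x),\qquad G(u)=\frac{F(u)}{\prod_j\hat K(u-\lambda_j)},\qquad h=\frac1{2\omega_2}.$$
Both $F$ and $G$ are holomorphic for $|\operatorname{Im}u|<\hat g/2$. We have $h<\hat g/2$ because $\omega_1<g$.

**Proposition 7 (Baxter equation).** *For real $u$, $\;G(u-ih)=G(u+ih)$.*

*Proof.* Put $\alpha=\pi g^*/(2\omega_2)\in(0,\pi/2)$ and $v_j=u-\lambda_j$. Multiply the expression in Lemma 4(b) by $d_ne^{2\pi iu(\underline x-\underline y)}\Psi_\lambda(y)W(y)$ and integrate over $y\in\mathbb R^n$. By (6) the result is
$$e^{\mp in\alpha}\,d_n\,e^{2\pi i(u\mp ih)\underline x}\int[M'_y(\tau^{\pm1})K(x,y)]\,\Psi_{\lambda-u\pm ih}(y)W(y)\,dy .$$
By Lemmas 5 and 6 this equals
$$F(u\mp ih)\prod_je^{\mp i\alpha}\big(1-\tau^{\pm1}e^{2\pi\omega_1(-v_j\pm ih)}\big).$$
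Since $\tau e^{2\pi i\omega_1h}=-e^{2i\alpha}$, the $j$-th factor is $2e^{-\pi\omega_1v_j}\cosh(\pi\omega_1v_j\mp i\alpha)$, which is nonzero. The two signs give the same value, so
$$F(u-ih)=F(u+ih)\prod_j\frac{\cosh(\pi\omega_1v_j+i\alpha)}{\cosh(\pi\omega_1v_j-i\alpha)}.$$
On the other hand, (2) at $\hat p$ reads $\hat S(z)/\hat S(z+2h)=2\sin\pi\omega_1z$. Also $\pi\omega_1(\hat g/2-h)=\pi/2-\alpha$. Therefore
$$\frac{\hat K(v-ih)}{\hat K(v+ih)}=\frac{\sin\pi\omega_1(\hat g/2-h+iv)}{\sin\pi\omega_1(\hat g/2-h-iv)}=\frac{\cosh(\pi\omega_1v+i\alpha)}{\cosh(\pi\omega_1v-i\alpha)}.$$
So the numerator and denominator of $G$ satisfy the same equation. ∎

## 5. Proof of Theorem B

**Step 1: $G(u)\to\Psi_\lambda(x)$ as $\operatorname{Re}u\to\pm\infty$, uniformly for $|\operatorname{Im}u|\le h$.**

By (6) and the evenness of $K$, $\hat K$ and $W$, both $G(u)$ and $\Psi_\lambda(x)$ are unchanged under $(u,x,\lambda)\mapsto(-u,-x,-\lambda)$. So it suffices to let $\operatorname{Re}u\to+\infty$.

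Choose $c$ with $g^*/2<c<\min(g,\,g^*/2+\omega_1)$. Then also $c<g^*$. In
$$F(u)=d_n\int_{\mathbb R^n}e^{2\pi iu(\underline x-\underline y)}K(x,y)W(y)\Psi_\lambda(y)\,dy,$$
move each $y_k$ in turn from $\mathbb R$ to $\mathbb R-ic$. In the region $-c\le\operatorname{Im}y_k\le0$, the function $W$ is holomorphic because $c<g$, and $\Psi_\lambda$ is holomorphic because $c<g^*$. The only singularities are the simple poles of $K(x,y)$ at $y_k=x_j-ig^*/2$. Their positions do not depend on the other integration variables. By (2) and (3),
$$-2\pi i\operatorname*{Res}_{y_k=x_j-ig^*/2}K(x_j-y_k)=\sqrt{\omega_1\omega_2}\,S(g)=:\kappa .$$

Thus $F(u)$ is a finite sum of terms in which each $y_k$ is either fixed at a pole or integrated over $\mathbb R-ic$. Consider a term with $\ell$ remaining integrations. Its exponential factor has modulus at most
$$C\exp\Big(-2\pi\big[ng^*/2+\ell(c-g^*/2)\big]\operatorname{Re}u+2\pi h\|y\|\Big).$$
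The other factors do not depend on $u$ and decay as in (7), where we may take $\delta<a-2\pi h$. So the terms with $\ell\ge1$ are $o(e^{-\pi ng^*\operatorname{Re}u})$.

If $\ell=0$, then $W$ vanishes unless the $y_k$ sit at distinct poles. By symmetry in $y$, the $n!$ surviving terms are equal. Their sum is
$$n!\,d_n\kappa^n\,e^{-\pi ng^*u}\,\Psi_\lambda(x-ig^*/2)\prod_{j\ne k}K(x_j-x_k+ig^*/2)\,\mu(x_j-x_k).$$
Here $n!\,d_n\kappa^n=1$, and the product equals $1$ by (3). Using (6), we obtain
$$F(u)=e^{-\pi g^*\sum_j(u-\lambda_j)}\big(\Psi_\lambda(x)+o(1)\big).$$
Finally, (4) at $\hat p$ gives $\hat K(v)\sim e^{-\pi g^*v}$. This proves Step 1.

**Step 2: Liouville's theorem.** By Proposition 7, $G$ extends to an entire function of period $2ih$. By Step 1 it is bounded, hence constant, and the constant is $\Psi_\lambda(x)$. This proves Theorem B under (8) for real $u,x,\lambda$. Coinciding $x_j$ are covered by continuity.

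**Step 3: all parameters.** The admissible set is open. It is also connected: for fixed periods the conditions on $g$ define a convex set, and this set contains $g=\omega_2/2$.

For real $u,x,\lambda$, both sides of Theorem B are holomorphic in admissible $p$, by §§2–3. They agree on the nonempty open subset (8) of $\mathbb R^3$, hence for all admissible $p$. For fixed $p$, the identity theorem extends the equality from real $(u,x,\lambda)$ to the stated convex domain. ∎

## 6. Proof of Theorem A

By Lemma 2, applied at $p$ and at $\hat p$, it suffices to treat real $x$ and $\lambda$. The case $n=1$ is clear. Assume the theorem for $m=n-1$ variables. Following [2], consider
$$J=e^{2\pi i\lambda_nx_n}\iint_{\mathbb R^m\times\mathbb R^m}\mathcal K_{\lambda_n}(x',y)\,\hat{\mathcal K}_{x_n}(\lambda',\gamma)\,\Psi_\gamma(y)\,dy\,d\gamma . \tag{12}$$

We first check absolute convergence. By induction, $\Psi_\gamma(y)=\hat\Psi_y(\gamma)$ is symmetric in $\gamma$. So we may arrange $\gamma$ in decreasing order before applying Lemma 3. With $b=\pi\operatorname{Re}g^*$ and $\beta=b(1-1/m)$, this gives
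$$|\Psi_\gamma(y)|\le Ce^{-aV(y)+\delta\|y\|-\beta V(\gamma)}.$$
By (4) at $p$ and at $\hat p$, the two kernels are bounded by $Ce^{-am\|y\|+2aV(y)}$ and $Ce^{-bm\|\gamma\|+2bV(\gamma)}$. Since $V\le(m-1)\|\cdot\|$, the integrand of (12) is bounded by
$$C\exp\big(-(a-\delta)\|y\|-(b/m)\|\gamma\|\big).$$
So Fubini's theorem applies.

Integrate over $\gamma$ first. The induction hypothesis and Theorem B at $\hat p$ give
$$\int\hat{\mathcal K}_{x_n}(\lambda',\gamma)\,\hat\Psi_y(\gamma)\,d\gamma=\prod_{k=1}^mK(x_n-y_k)\,\Psi_{\lambda'}(y).$$
By definition,
$$e^{2\pi i\lambda_nx_n}\,\mathcal K_{\lambda_n}(x',y)\prod_{k=1}^mK(x_n-y_k)=\mathcal K_{\lambda_n}(x,y).$$
Hence $J=\Psi_\lambda(x)$ by (1).

Integrating over $y$ first is the same computation with $(p,x,y)$ and $(\hat p,\lambda,\gamma)$ exchanged. It gives $J=\hat\Psi_x(\lambda)$. ∎

## 7. Consequences

The corollaries drawn in [2] also follow. Let $p$ and $\hat p$ be admissible.

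1. By Theorem A, $\Psi_\lambda(x)$ is symmetric in $\lambda$.
2. By Theorems A and B, $\Psi_\lambda(x)$, as a function of $\lambda$, is an eigenfunction of $\hat Q(v)$ with eigenvalue $\prod_jK(v-x_j)$.
3. The identity $\Psi_\lambda(x)=J$ is the mixed integral representation of [2]. It is stated there for positive periods, and §6 proves it for complex periods too.
4. The Macdonald equations (11) hold whenever $\operatorname{Re}g<\operatorname{Re}\omega_2$. Indeed, the admissible $p$ with this property form a connected set containing (8), by the argument of Step 3. On this set $\operatorname{Re}\omega_1<\operatorname{Re}g^*$. So for real $x,\lambda$, each value
$$\Psi_\lambda(x-i\omega_1e_I)=e^{\pi\omega_1\underline\lambda}\,\Psi_\lambda(x-i\omega_1e_I+i\omega_1/2)$$
is holomorphic in $p$ by Lemma 2, and (11) continues analytically. Theorem A then gives the dual equations in $\lambda$ when $\operatorname{Re}\hat g^*<\operatorname{Re}(1/\omega_1)$.
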